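# $L_2$-Boosting for prediction: the sparsity at which it stops being minimax

Claude

*Autonomous unpublished manuscript*

## Abstract

$L_2$-Boosting is often regarded as a fast substitute for the Lasso. This paper shows that it does not share the Lasso's rate of convergence. For every step size, there are sparse linear models with Gram matrix arbitrarily close to the identity in which every iterate of $L_2$-Boosting misses the minimax prediction rate by a power of the sample size. The loss is then determined. For step size $\nu$ and restricted isometry constant $\delta$, early stopped $L_2$-Boosting is minimax over $l_r$ balls when $r$ is above a critical index, and is not minimax when $r$ is below it. To first order as $\delta\to0$, the index equals $\nu\delta/[2\ln(1/(1-\nu+\nu\delta))]$. The upper bound is a pathwise oracle inequality and applies to dependent data.

## 1. Introduction

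This paper asks whether $L_2$-Boosting predicts as well as the Lasso when there are many regressors and few of them matter.

$L_2$-Boosting (Friedman [7], Bühlmann and Yu [3], Bühlmann [2]) is the Pure Greedy Algorithm (PGA) of approximation theory (DeVore and Temlyakov [5]) and the matching pursuit of Mallat and Zhang [12]. Sancetta [15] studies five greedy algorithms and shows that four of them attain the minimax rate over $l_1$ balls. The exception is the PGA, although it often does best in his simulations. Its path is also known to resemble that of the Lasso (Efron et al. [6]).

The slow approximation rate of the PGA for general dictionaries is real (Livshitz and Temlyakov [10], Klusowski and Siegel [9]). However, the statistical case for the Lasso rests on sparse models with well conditioned regressors. With $s$ relevant regressors out of $K$, its squared error is of order $s\ln K/n$ (Bickel, Ritov and Tsybakov [1]). The Orthogonal Greedy Algorithm has similar guarantees (Zhang [19], Ing [8], Stankewitz [16]). For the PGA, Luo, Spindler and Kueck [11] obtain slower upper bounds that depend on the sparse eigenvalues. These leave open whether the loss belongs to the algorithm or to the analysis.

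It is shown here that it belongs to the algorithm. Define

$$
\theta=\theta(\delta,\nu):=\frac{\nu\delta}{2\ln\big(1/(1-\nu+\nu\delta)\big)}\le\frac{\delta}{2(1-\delta)} . \tag{1}
$$

Suppose that the sparse eigenvalues are within $\delta$ of one, and that the $s$ non-zero coefficients are at most $H$ times the noise level $\lambda\asymp\sqrt{\ln K/n}$. Then the worst case squared error of the optimally stopped PGA behaves like

$$
s\lambda^2H^{(1+o(1))\theta},
$$

where $o(1)$ refers to $\delta\to0$. The Lasso has no factor depending on $H$. In the examples constructed here this factor is a power of $n$, however small $\delta$ is. On the other hand, it is harmless for $l_r$ balls with $r>(1+o(1))\theta$. In particular, for nearly orthogonal regressors the PGA is minimax over $l_1$ balls.

The rest of this section gives the setup and conditions. Section 2 compares the results with the literature and states them. Section 3 contains the proofs.

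### 1.1. Estimation setup

One observes $Y_i=\mu_0(X_i)+Z_i$, $i\le n$, with regressors $X^{(1)},\dots,X^{(K)}$. The empirical inner product and norm are $\langle\cdot,\cdot\rangle_n$ and $|\cdot|_n$. As in [15], the regressors are standardized so that $|X^{(k)}|_n=1$. Their empirical Gram matrix is $\Gamma_n$.

For $b\in\mathbb R^K$, write $\mu_b=\sum_kb_kX^{(k)}$. The Euclidean norm and the corresponding operator norm are denoted by $\|\cdot\|$, and $\|b\|_0$ is the number of non-zero entries of $b$.

The PGA with step size $\nu\in(0,1]$ starts from $F_0=0$ and sets

$$
k_m\in\arg\max_k|\langle Y-F_m,X^{(k)}\rangle_n|,\qquad
F_{m+1}=F_m+\nu\langle Y-F_m,X^{(k_m)}\rangle_nX^{(k_m)} .
$$

Ties are broken arbitrarily. The coefficient vector of $F_m$ is $\hat b^m$.

### 1.2. Objective

The losses are $|F_m-\mu_0|_n^2$ and $\mathbb E'|F_m(X')-\mu_0(X')|^2$, where $\mathbb E'$ integrates over an independent copy $X'$ of the regressors.

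The benchmarks are the minimax rates under Gaussian noise (Raskutti, Wainwright and Yu [14]). With $\lambda\asymp\sqrt{\ln K/n}$, these are $s\lambda^2$ for $s$-sparse coefficients and $R\lambda^{2-r}$ for the ball $\sum_k|\beta_k|^r\le R$, $0<r\le1$. They apply when the effective dimension, $s$ or $R\lambda^{-r}$, lies between $1$ and a power of $K$ smaller than one.

### 1.3. Conditions

A Gram matrix satisfies $\mathrm{RIP}(M,\delta)$ if its principal submatrices of size at most $M$ have all their eigenvalues in $[1-\delta,1+\delta]$ (Candès and Tao [4]).

**Condition 1.** $\Gamma_n$ satisfies $\mathrm{RIP}(M,\delta)$, and $\max_k|\langle Z,X^{(k)}\rangle_n|\le\lambda$.

For out of sample results, $\Gamma$ denotes the population Gram matrix and $\lambda_n\to0$ is a given sequence.

**Condition 2.** $\Gamma$ satisfies $\mathrm{RIP}(1/\lambda_n,\delta/2)$, and

$$
\max_k|\langle Z,X^{(k)}\rangle_n|\le\lambda_n,\qquad \max_{k,l}|(\Gamma_n-\Gamma)_{kl}|\le\lambda_n .
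$$

Dependence enters only through the last display. For example, take bounded, stationary, geometrically beta mixing data with $\ln K\lesssim n^a$, $a<1$. By Lemma 10 in [15] and Markov's inequality, the display holds with any prescribed probability for $\lambda_n\asymp\sqrt{\ln K/n}$.

## 2. Rates for the algorithm

### 2.1. Comparison with existing results

**Table 1.** Squared error of the PGA, with $\lambda\asymp\sqrt{\ln K/n}$.

| Source | Coefficients | Conditions | Error |
|---|---|---|---|
| Theorem 1 | $s$-sparse, at most $H\lambda$ | RIP, small $\delta$ | $\lesssim s\lambda^2H^{(1+\epsilon)\theta}$ |
| Theorem 2 | $s$-sparse, at most $H\lambda$ | RIP, small $\delta$, any stopping rule | $\ge s\lambda^2H^{(1-\epsilon)\theta}$ in the worst case |
| Corollary 1 | $l_r$ ball, $r\ge(1+\epsilon)\theta$ | RIP, small $\delta$, mixing | $\lesssim\lambda^{2-r}$ (minimax) |
| Sancetta [15] | $l_1$ ball | mixing, no design condition | $\lesssim\lambda^{1/2}$ |
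| Luo, Spindler and Kueck [11], arXiv version | $s$-sparse, bounded signal | sparse eigenvalues | $\lesssim(s\lambda^2)^a$, $a<0.55$ |
| Su, Li and Liu [17] | $l_1$ ball | infinitesimal steps, $l_1$ norm of the estimator assumed bounded | $\lesssim\lambda$ |

The closest work is [11], which relates the rate to how often the PGA revisits a regressor. Its arXiv version conjectures that, without noise, convergence becomes nearly exponential as the sparse eigenvalues approach one. Corollary 3 below confirms this and finds the best exponent to first order. The journal version of [11] is substantially revised: it covers approximate sparsity and introduces a modified algorithm with nearly the Lasso rate. Its bounds are not reproduced in Table 1.

Vogt [18] shows that, without noise, the PGA can fail to recover a sparse parameter under the restricted nullspace property. Theorem 2 concerns prediction, and holds even though the parameter is identified and the whole Gram matrix is close to the identity.

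Three earlier ideas are used in the proofs:

- Prescribing a greedy path and building a dictionary around it goes back to [10] and [9].
- The lower bound exploits the logarithmic growth of triangular truncations of the Hilbert matrix. This underlies Menshov's example for orthogonal series and Oswald's [13] slow example for successive over-relaxation.
- The upper bound uses Rademacher–Menshov chaining.

### 2.2. Statement of results

#### 2.2.1. Upper bounds

The stopping rule is

$$
\hat m:=\min\{m\ge0:\ \max_k|\langle Y-F_m,X^{(k)}\rangle_n|\le2\lambda/\delta\}. \tag{2}
$$

**Theorem 1.** *There is an absolute constant $C$, and for each $\epsilon\in(0,1/3)$ a number $\delta_0(\epsilon)>0$, with the following property. Let $0<\delta\le\delta_0(\epsilon)$, $\nu\in(0,1]$ and $(1+\epsilon)\theta\le r\le1$. Let $b\in\mathbb R^K$ and $S\ge1$ satisfy*

$$
\frac{|\mu_0-\mu_b|_n^2}{\lambda^2}+\sum_{k:\,b_k\ne0}\max\Big\{1,\frac{|b_k|}{\lambda}\Big\}^r\le S .
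$$

*If Condition 1 holds with $M\ge CS/(\epsilon\nu\delta)$, then $\hat m\le M-S$ and*

$$
|F_{\hat m}-\mu_0|_n^2+\|\hat b^{\hat m}-b\|^2\le C\delta^{-2}\lambda^2S .
$$

The function $\mu_0$ need not be linear, and $\delta_0$ does not depend on the step size.

**Corollary 1.** *Fix $\epsilon,\delta,\nu,r$ as in Theorem 1 and $R>0$. Let $\mu_0=\mu_\beta$ with $\sum_k|\beta_k|^r\le R$. Use (2) with $\lambda=A\lambda_n$, where $A=1$ if $r<1$ and $A$ is a large enough constant if $r=1$. For large $n$, whenever Condition 2 holds,*

$$
\mathbb E'|F_{\hat m}(X')-\mu_0(X')|^2\lesssim\lambda_n^{2-r}.
$$

For mixing data and $r=1$, the root mean square error is of order $(\ln K/n)^{1/4}$. The rate in [15], which has no design condition, is $(\ln K/n)^{1/8}$.

#### 2.2.2. Lower bounds

**Theorem 2.** *Fix $\nu\in(0,1]$ and $\epsilon\in(0,1/3)$. For every sufficiently small $\delta>0$ there is $c>0$ such that, for all large $K$, there are a $K\times K$ correlation matrix $\Gamma$ and a vector $v\in\mathbb R^K$ with the following properties.*

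1. *$\|\Gamma-I\|\le\delta-\delta^2/2$. With $s=\|v\|_0$ and $H=\|v\|_\infty$, one has $H\ge K^c$ and $sH\le K^{1/4}$.*
2. *Take any design with $\|\Gamma_n-\Gamma\|\le K^{-2}$, and let the $Z_i$ be i.i.d. $N(0,\sigma^2)$. Put $\lambda=\sigma\sqrt{\ln K/n}$ and $\mu_0=\mu_\beta$, where $\|\beta/\lambda-v\|\le1/K$. Then*

$$
\inf_{m\ge0}|F_m-\mu_0|_n^2\ \ge\ \tfrac12\inf_{m\ge0}\|\hat b^m-\beta\|^2\ \ge\ s\lambda^2H^{(1-\epsilon)\theta} \tag{3}
$$

*with probability tending to one as $K\to\infty$, uniformly in $n$, the design and $\beta$.*

Designs with $\Gamma_n=\Gamma$ exist for every $n\ge K$. The vector $\beta=\lambda v$ lies in the $l_r$ ball with $R=s(H\lambda)^r$, whose minimax rate is $s\lambda^2H^r$. Hence for $r<(1-\epsilon)\theta$, including exact sparsity, the PGA misses the minimax rate by a power of $K$ under every stopping rule. Theorem 1 shows that the exponent in (3) cannot be raised above $(1+\epsilon)\theta$.

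**Corollary 2.** *For every $\nu\in(0,1]$ and every $\delta>0$, there are $c>0$ and a sequence of $s$-sparse linear models with the following properties. There are $K=\lfloor n^{1/6}\rfloor$ regressors, drawn i.i.d. from $N(0,\Gamma)$ with $\|\Gamma-I\|\le\delta$. The errors are i.i.d. $N(0,\sigma^2)$ and independent of the regressors. With probability tending to one,*

$$
\inf_{m\ge0}\mathbb E'|F_m(X')-\mu_0(X')|^2\ge n^c\,\frac{\sigma^2s\ln K}{n}.
$$

In these models the Lasso has error $O_p(\sigma^2s\ln K/n)$ by [1].

**Remark 1.** The restriction $K\le n$ is inessential. Append any number of regressors that are orthogonal in the sample to those of Theorem 2. The steps taken among the original regressors still form a run of the PGA, and the two squared errors add. So the lower bound for $|F_m-\mu_0|_n^2$ persists.

#### 2.2.3. The noiseless case

Let $a^*(\delta,\nu)$ be the supremum of the exponents $a$ for which

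$$
|Y-F_m|_n^2\le C(a,\delta,\nu)\,|Y|_n^2\Big(\frac{s}{s+m}\Big)^a
$$

holds whenever $Y=\mu_\beta$, $\|\beta\|_0=s\ge1$ and $\Gamma_n$ satisfies $\mathrm{RIP}(s+m+1,\delta)$. This is the form of bound studied in [11].

**Corollary 3.** *For fixed $\nu$, $a^*(\delta,\nu)\sim2/\theta(\delta,\nu)$ as $\delta\to0$. In particular, $a^*(\delta,1)\sim4\delta^{-1}\ln(1/\delta)$.*

### 2.3. Discussion

The index (1) has a simple interpretation. A regressor selected by mistake receives a coefficient that has to be removed later. From then on, it acts on the algorithm like a relevant regressor and can cause further mistakes.

In one pass over $N$ such regressors, the largest residual correlation falls by a factor of about $1-\nu+\nu\delta$. Up to about $\nu\delta N/2$ new mistakes can occur during the pass. Their number therefore grows by the factor $H^\theta$ while the correlations fall by the factor $H$. Each contributes about $\lambda^2$ to the final error.

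The results have three limits. The index is identified only to first order in $\delta$. The lower bound is a worst case statement, and its design depends on $\nu$. Finally, the lower bound is for fixed $\nu$ and does not cover infinitesimal steps, although the upper bound on the error is uniform in $\nu$.

## 3. Proofs

Both bounds are proved in coefficient space. For a positive definite correlation matrix $\Gamma$ and vectors $h_0,w$, consider

$$
g_t=\Gamma h_t+w,\qquad q_t=\|g_t\|_\infty=|g_{t,k_t}|,\qquad h_{t+1}=h_t-\nu g_{t,k_t}e_{k_t}, \tag{4}
$$

where $e_k$ is a coordinate vector. The PGA has this form with $\Gamma=\Gamma_n$, $h_t=b-\hat b^t$ and $w_k=\langle Y-\mu_b,X^{(k)}\rangle_n$, for any fixed $b$.

Each step decreases $g_t^T\Gamma^{-1}g_t$ by $\nu(2-\nu)q_t^2$. In particular, $q_t\to0$. Auxiliary notation is local to each subsection.

### 3.1. Size of the coefficients generated by the algorithm

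In this subsection, $0<\epsilon\le1/100$ and $\delta$ is sufficiently small in terms of $\epsilon$ only. Constants $C$ are absolute. Assume $\Gamma=I+E$ with $\|E\|\le\delta$, and put

$$
r=(1+40\epsilon)\theta\le\delta,\qquad \tau=\epsilon\nu\delta,\qquad \Phi(h)=\sum_k|h_k|^r .
$$

Consider a stretch of consecutive steps. Let $h,g$ be the initial values, $h-u$ the final value of $h_t$, and $a=\nu\sum q_t^2$. The decrease of $g_t^T\Gamma^{-1}g_t$ gives

$$
2g^Tu-u^T\Gamma u=(2-\nu)a . \tag{5}
$$

Suppose that $\|g\|_\infty\le Q'$ and that $q_t>Q''$ at every step of the stretch. Then $\|u\|_1\le a/Q''$, so

$$
(1-\delta)\|u\|^2\le(\nu+2Q'/Q''-2)\,a . \tag{6}
$$

**Lemma 1.** *Consider a stretch with $Q'=1$ and $Q''=1-\tau$. Put $\Delta_k=|h_k-u_k|^r-|h_k|^r$. There are numbers $D_k$ with $\sum_kD_k\le-\epsilon\delta a$ such that:*

1. *$D_k\ge-\nu\delta$;*
2. *if $|g_k-h_k|\le2\epsilon$, then $\Delta_k+\gamma\delta(|h_k-u_k|-|h_k|)\le D_k$ for every $\gamma\in[1,2]$;*
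3. *if $|g_k-h_k|\le2\delta^{1-\epsilon}$, then $\Delta_k\le D_k$.*

**Proof.** Let $a_k=\nu\sum_{t:k_t=k}q_t^2$ and

$$
x_k=\nu^{-1}\big[(1-\nu/2+3\tau)a_k-g_ku_k+u_k^2/2\big],\qquad
D_k=(1+14\epsilon)\big[x_k-(\tfrac12+5\epsilon)\delta a_k\big].
$$

By (6), $\|u\|^2\le(1+2\epsilon)\nu a$. By (5),

$$
\sum_kx_k=\nu^{-1}\big(3\tau a-\tfrac12u^TEu\big)\le(\tfrac12+4\epsilon)\delta a .
$$

This proves the bound on $\sum_kD_k$.

Points 1–3 are trivial for a coordinate that is not selected. Fix a selected coordinate, drop the subscript $k$, and change signs so that $u\ge0$.

If it is selected once, with $q_t=q$, then $u=\nu q$ and $a=\nu q^2$. Since $g-q\le\tau$,

$$
x=q(q-g)+3\tau q^2\ge q|q-g| . \tag{7}
$$

If it is selected more than once, then $x\ge a/4$. To see this, put $\bar a=a/(1-\tau)$, so that $\bar a\ge\max\{u,2\nu(1-\tau)\}$. Then

$$
\nu x\ge(1-\nu/2+\tau)\bar a-u+u^2/2\ge\bar a-\min\{\bar a^2/4,\bar a/2\}-u+u^2/2 .
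$$

For $\bar a\le1$, use $u\le\bar a$ to bound this below by $\bar a^2/4\ge\nu a/4$. For $\bar a\ge1$, use $u-u^2/2\le1/2$ to bound it below by $\bar a/4$.

*Case 1: $x\ge\epsilon a$.* Here $u\le2x/\epsilon$ and $D\ge(1+13\epsilon)x\ge0$. Also $2\delta u\le\epsilon x$. So it suffices to show that $\Delta\le(1+11\epsilon)x$ when $|g-h|\le2\epsilon$.

If $|h|>\epsilon$, concavity gives $\Delta\le ru/\epsilon\le x$.

If $|h|\le\epsilon$, then $|g|\le3\epsilon$ and $x\ge1-9\epsilon$. For one selection this follows from (7). For several it follows from $x\ge(\frac12-4\epsilon)a/\nu$ and $a\ge2\nu(1-\tau)^2$. Hence

$$
\Delta\le u^r\le1+ru\le(1+11\epsilon)x .
$$

*Case 2: $x<\epsilon a$.* The coordinate is selected once. By (7), $x\ge0$ and $q\le1/(1-\epsilon)$. Therefore

$$
D\ge x-(1+28\epsilon)\nu\delta/2\ge x-\tfrac23\nu\delta, \tag{8}
$$

which gives point 1.

Suppose $|g-h|\le2\epsilon$. Then $|h-q|\le x/q+|g-h|\le4\epsilon$. With $y=|h-q|/h$,

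$$
|h-u|\le h(1-\nu+\nu y).
$$

Thus $\Delta\le0$ and $|h-u|-|h|\le-0.9\nu$. With (8), this gives point 2, and also point 3 when $x\ge\delta$.

Finally, suppose $x<\delta$ and $|g-h|\le2\delta^{1-\epsilon}$. Then $y\le\delta^{1-2\epsilon}$. By concavity, $1-\nu+\nu y\le(1-\nu+\nu\delta)^{1-2\epsilon}$. By (1) and $h^r\ge1-\delta$,

$$
\Delta\le-h^r\Big(1-e^{-(1-2\epsilon)(1+40\epsilon)\nu\delta/2}\Big)\le-(1+28\epsilon)\nu\delta/2\le D. \qquad\square
$$

**Lemma 2.** *Let $Q>0$ and $\|w\|_\infty\le\delta Q$. Let $\bar t$ be the first time with $q_t\le Q$. Then*

$$
\Phi(h_{\bar t})+\tfrac14\epsilon\nu\delta Q^r\bar t\le2\Phi(h_0),\qquad \|h_{\bar t}\|^2\le64\,Q^{2-r}\Phi(h_0).
$$

**Proof.** Let $W=\lfloor1/(2\tau)\rfloor$. Take thresholds $Q_i$ that decrease by the factor $1-\tau$, start above $q_0$, and reach $Q$ after a multiple of $W$ decreases. Let $t_i$ be the first time with $q_t\le Q_i$. After division by $Q_i$, Lemma 1 applies to the possibly empty stretch $t_i\le t<t_{i+1}$. Denote its numbers by $D_{k,i}$.

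Group these stretches into epochs of $W$. In each epoch the threshold falls by a factor in $[1/2,2/3]$.

Consider one epoch. Number its thresholds $i=0,\dots,W$ and rescale so that $Q_0=1$. Write $h^i=h_{t_i}$, $A_{ij}=\nu\sum_{t_i\le t<t_j}q_t^2$ and $A=A_{0W}$. By (6),

$$
\|h^i-h^j\|^2\le C\big(\nu+(j-i)\tau\big)A_{ij}. \tag{9}
$$

Let $f_k=\max_{i\le W}|(Eh^i)_k|$. Using dyadic intervals counted backwards from $W$, each $h^i-h^W$ is a sum of at most one increment of each length $2^l$. For each length, bound the largest coordinate increment by the root of the sum of squares. By (9),

$$
\|f\|\le\delta\|h^W\|+C\delta\sqrt A\sum_{2^l\le W}\big(\sqrt\nu+\sqrt{2^l\tau}\big)
\le C\delta\ln(1/\delta)\big(\|h^W\|+\sqrt A\big). \tag{10}
$$

The last step uses $\delta\le\epsilon$ and the boundedness of $\sqrt\nu\ln(1/\nu)$.

At time $t_i$, one has $|g_k-h_k|/Q_i\le2f_k+\delta$ and $|h_k^i|\le2+f_k$. It follows that

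$$
|h_k^W|^r-|h_k^0|^r\le\sum_{i<W}Q_i^rD_{k,i}+C\delta^{2\epsilon-1}f_k^2 . \tag{11}
$$

Indeed, there are three possibilities.

- If $f_k\le\delta^{1-\epsilon}/2$, sum point 3 of Lemma 1. No remainder is needed.
- If $\delta^{1-\epsilon}/2<f_k\le\epsilon/2$, sum point 2 with $\gamma=2Q_i^{1-r}$. The extra terms telescope and leave a remainder of at most $2\delta|h_k^0|\le6\delta$.
- If $f_k>\epsilon/2$, the left side of (11) is at most $2+f_k$. By point 1, the sum on the right is at least $-W\nu\delta\ge-1/(2\epsilon)$. So a remainder $C\epsilon^{-3}f_k^2$ suffices.

Summing (11) over $k$ and using (10),

$$
\Phi(h^W)-\Phi(h^0)\le-\epsilon\delta A+\delta^{1+\epsilon}\big(A+\|h^W\|^2\big). \tag{12}
$$

Now undo the rescaling. Let epoch $j$ have top threshold $L_j$, total $A_j$ and final vector $h_{(j)}$. The right side of (12) acquires the factor $L_j^{r-2}$.

By (9), $\|h_{(j)}\|\le\|h_{\bar t}\|+C\sum_{l>j}\sqrt{A_l}$. Also $L_j^{r-2}\le(2/3)^{l-j}L_l^{r-2}$ for $l\ge j$. Young's convolution inequality gives

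$$
\sum_jL_j^{r-2}\|h_{(j)}\|^2\le CQ^{r-2}\|h_{\bar t}\|^2+C\sum_jL_j^{r-2}A_j .
$$

At time $\bar t$, $|h_k|\le2Q+|(Eh)_k|$. So either $|h_k|\le4Q$ or $|h_k|\le2|(Eh)_k|$. Since $\|E\|\le\delta$,

$$
\|h_{\bar t}\|^2\le32\,Q^{2-r}\Phi(h_{\bar t}). \tag{13}
$$

Sum (12) over the epochs and absorb the terms with factor $\delta^{1+\epsilon}$:

$$
\Phi(h_{\bar t})+\epsilon\delta\sum_jL_j^{r-2}A_j\le2\Phi(h_0).
$$

A step in epoch $j$ has $q_t>L_j/2$, so it contributes at least $\nu Q^r/4$ to the sum. This and (13) prove the lemma. $\square$

### 3.2. A design on which mistakes multiply

The next lemma constructs a nearly exact noiseless run of (4). Every selection wins by a margin that does not depend on the length of the run, which will allow noise to be added.

**Lemma 3.** *Fix $\nu\in(0,1]$ and $\epsilon\in(0,1/3)$. For each sufficiently small $\delta$, there are $\theta_0\in((1-\epsilon)\theta,1)$, $\eta\in(0,1/10)$ and $c,C>0$ with the following property. For all large $T$, there are a $K_0\times K_0$ correlation matrix $\Gamma_0$ with $\|\Gamma_0-I\|\le\delta-\delta^2/2$, and a sequence*

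$$
h_{t+1}^*=h_t^*-\nu(g_{t,k_t}^*+\varepsilon_t)e_{k_t},\qquad g_t^*=\Gamma_0h_t^*,\qquad0\le t<m_0,
$$

*such that, with $s=\|h_0^*\|_0$ and $H=\|h_0^*\|_\infty$:*

1. *$H\ge e^{cT}$, $\max\{K_0,m_0,H\}\le e^{CT}$, and $\sum_t\varepsilon_t^2\to0$ as $T\to\infty$;*
2. *$|g_{t,k_t}^*|\ge\eta+\max_{k\ne k_t}|g_{t,k}^*|$ at every step, and $|g_{t,k_t}^*|\le1/2$ at the last step;*
3. *for $t\le m_0$, the non-zero entries of $h_t^*$ are at least $\eta$ and $\|h_t^*\|^2\ge csH^{\theta_0}$; also $m_0\ge csH^{\theta_0}$.*

**Proof.** The sequence is first built with $\|h_0^*\|_\infty=1$ and is rescaled at the end. Constants may depend on $\nu$ and $\delta$, but not on $T$.

**Step 1: constants.** Let $d=\delta/2-\delta^2$ and $p=\lfloor1/(\nu d)\rfloor+1$. For $\kappa\in(1,1+\nu d^2)$, put

$$
q=\frac{1-2d}{(1-\nu d)(1+\kappa^2/p)},\qquad\rho=1-\nu q,\qquad\alpha=\nu\kappa q,
$$

$$
P=\kappa q(1-\nu d),\qquad\gamma=\kappa P/p,\qquad\zeta=\nu qd^2 .
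$$

Substitution gives

$$
q=1-d-d\rho-\gamma,\qquad\kappa q=P+d\alpha . \tag{14}
$$

For small $d$, one has $\kappa^2(1-\nu d)+\kappa\nu d^2<1$. With $1/p<\nu d$, this gives

$$
\max\{1-2d,\ \kappa(P+\zeta),\ \kappa q-\zeta\}<q<\kappa q<1 . \tag{15}
$$

In particular $\gamma<\alpha d<d$. Also $\rho\ge1-q=d+d\rho+\gamma$, so

$$
\gamma/\rho\le1/2,\qquad(d+\gamma)/\rho\le1-d . \tag{16}
$$

As $d\to0$, $q=1-2d+O(d^2)$. Let $j_0$ be the least positive integer with $(1-\nu)^{j_0}<\nu$. Since $\rho>1-\nu$ and $\alpha<\nu$, and these converge to $1-\nu$ and $\nu$, for small $d$

$$
\rho^j>\alpha\quad(0\le j<j_0),\qquad\rho^j\le(1-5d)\alpha\quad(j\ge j_0). \tag{17}
$$

The ratio $\ln\alpha/\ln\rho$ is real analytic in $\kappa>0$ and unbounded as $\kappa\to0$. Hence it is not constant on any interval. Choose $\kappa$ so that it is rational. Then $\rho=\omega^\ell$ and $\alpha=\omega^{\ell'}$ for some $\omega\in(0,1)$ and positive integers $\ell,\ell'$. By (17), $\ell$ does not divide $\ell'$.

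**Step 2: the schedule.** The coordinates are partitioned into ordered *groups*, each with a *starting period*. There are $\ell$ initial groups, with starting periods $u=0,\dots,\ell-1$. The vector $h_0^*$ equals $\omega^u$ on these and is zero elsewhere. Groups whose starting periods agree modulo $\ell$ form a *queue*, ordered by time of creation.

In period $u=0,\dots,T-1$, take the groups of queue $u\bmod\ell$ with starting period at most $u$. They are *swept* one after another, in queue order. A sweep of $U$ changes one entry per step and does two things:

- It lowers every entry of $U$ from $\omega^u$ to $\rho\omega^u$.
- It creates a new group $V$, a *child* of $U$, by raising every entry of $V$ from $0$ to $\alpha\omega^u$.

The child has starting period $u+\ell'$ and joins the end of its queue, which is not the queue of $U$. An existing group outside the current sweep has the constant value $\omega^{u'}$, where $u'$ is the period in which it is next due. There are at most $\ell2^T$ groups. Each has at most $T$ children and depth at most $T$ in its family tree.

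Let $U^-$ and $U^+$ be the predecessor and successor of $U$ in its queue, and let $h(U^-)$ be the last entry of $U^-$. Put $d_U=0$ for initial groups. For a group created in period $u$, define $d_U$ by

$$
d_Uh(U^-)=d\alpha\omega^u\quad\text{at the time of its creation.} \tag{18}
$$

At that time $U^-$ is next due in a period between $u$ and $u+\ell'$, so $\alpha d\le d_U\le d$.

Whenever a non-initial group $U$ later has constant value $v$ and is not being swept,

$$
\rho v\le h(U^-)\le(d/d_U)v . \tag{19}
$$

The lower bound holds because $U^-$ is at most one sweep ahead. For the upper bound, $h(U^-)/v$ decreases until $U$ is first swept, and is at most one afterwards.

It remains to fix the sizes and the order within a sweep. Put $L=2^T$ and $J=T+2$. Let $N_*=J\lceil e^{C_*T}\rceil$, where $C_*$ is a large constant. A group of depth $j$ has $N_j$ coordinates, where

$$
N_{T+1}=N_*,\qquad N_j=p\big(N_{j+1}+2(L+1)J\big).
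$$

Consider a parent of size $N$ and a child of size $N'$.

- Cut the child into *short blocks* of length $J$, labelled $1,\dots,N'/J$. Let $y_j$ be the label of its coordinate $j$.
- Cut the parent into *long blocks* of length $pJ$, labelled $-L,\dots,N'/J+L+1$. Let $x_i$ be the label of its coordinate $i$.

Both groups are processed in increasing order. When the $l$th child is created, its short block $y$ is inserted between positions $2l-1$ and $2l$ of long block $y$. These positions exist because $pJ\ge2T$.

**Step 3: the matrix.** Let $\phi(z)=(z\sum_{i=1}^L1/i)^{-1}$ for integers $1\le|z|\le L$, and let $\phi(z)=0$ otherwise. Thus $\phi$ is odd and $\sum_{z>0}\phi(z)=1$.

Attach a vector $\xi$ to each depth, starting with $\xi=0$ at depth $T+1$. Suppose the vector $\xi'$ of the child depth is given. Let $\chi_j$ equal $1$ on the first coordinate of each short block, $-1$ on the second, and $0$ elsewhere. Define

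$$
\bar P_j=P-\alpha\xi_j'\frac{j-1}{N'},\qquad P_j=\bar P_j-\zeta\chi_j,\qquad A_{ji}=\frac{P_j\,\phi(y_j-x_i)}{\nu q\,pJ},
$$

$$
\gamma_i^-=-\alpha\sum_{j:\,y_j<x_i}A_{ji},\qquad\gamma_i^+=\alpha\sum_{j:\,y_j>x_i}A_{ji},\qquad z_i=\frac{\#\{j:y_j<x_i\}}{N'} .
$$

The vector of the parent depth is

$$
\xi_i=\frac{\gamma-(1-z_i)\gamma_i^--z_i\gamma_i^++d\,1\{i=N\}}{1-\nu q(i-1)/N}. \tag{20}
$$

By induction on the depth,

$$
0\le\xi_i\le1/2\quad(i<N),\qquad0\le\xi_N\le1-d . \tag{21}
$$

Indeed, (21) for $\xi'$ gives $\bar P_j\ge P-\alpha/2\ge\zeta$ for $j<N'$, and $\bar P_{N'}\ge P-\alpha(1-d)=\kappa q(1-\nu)\ge0$. So $P_j\ge0$, and the $P_j$ sum to at most $JP$ on each short block. Hence $0\le\gamma_i^\pm\le\gamma$, and (21) for $\xi$ follows from (16).

The first and last columns of $A$ vanish. So $\xi_1=\gamma$ and $\xi_N\ge d$ at all depths up to $T$.

At depth $j$, one has $\gamma_i^\pm=\gamma$ and $\xi_i=0$ except on the first and last $N_j^\circ$ coordinates, where

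$$
N_{T+1}^\circ=0,\qquad N_j^\circ=p\big(N_{j+1}^\circ+(2L+1)J\big).
$$

Put $\iota=N_0^\circ/N_*$. Since $N_0^\circ$ grows exponentially in $T$ and does not depend on $C_*$, one can make $\iota$ decay at any exponential rate by increasing $C_*$.

For the $l$th child $V$ of a group, let

$$
B_V=d^2\sum_{y=1}^{N'/J}(e'_{y,1}-e'_{y,2})(e_{y,2l-1}-e_{y,2l})^T .
$$

Here $e'_{y,i}$ and $e_{y,i}$ are the coordinate vectors of position $i$ in short and long block $y$. Put $\xi^U=\xi+\rho(d-d_U)e_1$.

Define $\Gamma_0=I+E$. For each group $U$ of size $N$ and each child $V$ of size $N'$, the matrix $E$ has the following blocks and their transposes, and is zero elsewhere:

- $E_{UU}$ is $-d$ times the adjacency matrix of the path $1,\dots,N$, minus the off-diagonal part of $(\xi^U\mathbf 1^T+\mathbf 1(\xi^U)^T)/N$;
- $E_{VU}=(I-\mathbf 1\mathbf 1^T/N')A+B_V$;
- $E_{UU^-}=-d_U(e_1-\mathbf 1/N)e_{\rm last}^T$.

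**Step 4: the norm.** The path terms and the terms $-d_Ue_1e_{\rm last}^T$ form disjoint paths with weights at most $d$ in absolute value. Together they have norm at most $2d$. The remaining parts of $E_{UU}$ and $E_{UU^-}$ have total norm $O(\sqrt\iota)$.

The left vectors in all the $B_V$ are mutually orthogonal, and so are the right vectors. These terms and their transposes contribute at most $4d^2$.

The sums $\sum_{z=1}^L\sin(zx)/z$ are bounded uniformly in $L$ and $x$. Hence convolution with $\phi$ has norm $O(1/T)$ on $l_2(\mathbb Z)$, and $\|A\|=O(1/T)$. Each group has at most one parent and at most $T$ children, so the terms involving $A$ have total norm $O(T^{-1/2})$. For large $T$,

$$
\|E\|\le2d+4d^2+o(1)\le\delta-\delta^2/2 .
$$

**Step 5: the correlations.** Let $\bar h_U$ be the mean of $h$ on $U$. If $\|h\|_\infty\le1$, coordinate $i$ of $\Gamma_0h$ in group $U$ is, up to $O(\iota)$, the sum of four terms:

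$$
\begin{aligned}
\text{own:}&\quad h_i-d(h_{i-1}+h_{i+1})-\xi_i^U\bar h_U-1\{i=1\}d_Uh(U^-),\\
\text{parent:}&\quad\big((A+B_U)h_{\rm parent}\big)_i,\\
\text{child:}&\quad\textstyle\sum_V\big(A^T(h_V-\bar h_V\mathbf 1)+B_V^Th_V\big)_i,\\
\text{successor:}&\quad-1\{i=N\}d_{U^+}(h_{U^+,1}-\bar h_{U^+}).
\end{aligned}
$$

Here $h_0=h_{N+1}=0$ within the group, and $A$ is taken at the appropriate depth. Each omitted term is a sum of $O(N_0^\circ)$ bounded numbers divided by a group size. The rows of $A$ sum to zero, so each of the last three terms vanishes when the groups it involves are constant.

Two facts about these terms will be used.

**(P)** Suppose the parent is constant except that an initial segment has been lowered by $\nu q$. The parent term at coordinate $j$ of a child is

$$
-P_j\psi-\zeta\chi_j\psi',\qquad0\le\psi'\le\psi\le1 .
$$

Here $\psi$ is the sum of $\phi(y_j-x_i)/(pJ)$ over the segment. The indicator $\psi'$ equals one when the segment ends at this child's insertion point for block $y_j$. So the term lies in $[-\bar P_j-\zeta,0]$, and it equals $-\bar P_j$ at the insertion point. It is zero once the segment covers long block $y_j+L$.

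**(C)** Suppose one child $V$ is constant except that an initial segment, a fraction $z$ of $V$, has been raised by $\alpha$. Its child term is

$$
\alpha\sum_{j\in\text{segment}}A_{ji}-z(\gamma_i^+-\gamma_i^-)+(B_V^Th_V)_i .
$$

As the segment grows, the first sum falls from $0$ to $-\gamma_i^-$ and then rises to $\gamma_i^+-\gamma_i^-$. So the whole term is at most $\gamma+d^2\le2d$ in absolute value. The last summand vanishes unless exactly one coordinate of a short block has been raised. In that case it affects only the two parent coordinates around the insertion point.

**Step 6: the schedule is greedy.** Consider the moment before a step in the sweep of $U$ that creates $V$. Divide by $\omega^u$, so that $\|h\|_\infty\le1$, and omit errors $O(\iota)$. Write $g=\Gamma_0h$.

*Coordinates of $U$.* Only the own term and the child term of $V$ are present. If $U^-$ exists, then $h(U^-)=\rho$.

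- Let $i$ be the first unprocessed coordinate. Then $\bar h_U=1-\nu q(i-1)/N$. In (C), the sum is $-\gamma_i^-$ and $z=z_i+O(\iota)$. By (20) and (14),

$$
g_i=1-d-d\rho-\gamma+(B_V^Th_V)_i=q+(B_V^Th_V)_i .
$$

  The extra terms in $\xi_1^U$ and $\xi_N$ make this valid for $i=1$ and $i=N$. So $g_i=q$ when $i$ is due, and $g_i\in[q-d^2,q]$ when a coordinate of $V$ is due.

- For a later coordinate, the sum in (C) is non-positive, $z\le z_i+O(\iota)$, and $\bar h_U\ge1-\nu q(i-1)/N$. Therefore

$$
g_i\le1-2d-\big[\gamma-\gamma_i^--(z_i-z)(\gamma_i^+-\gamma_i^-)\big]\le1-2d .
$$

- A processed coordinate has $g_i\le\rho+2d\le1-2d$.

By (21) and (C), all coordinates of $U$ have $g_i\ge-1/2-4d$. For $i=N$ this uses $h_N=1$.

*Coordinates of $V$.* Only the own and parent terms are present. By (18), $V^-$ acts on the first coordinate exactly like a processed left neighbour.

- Let $j$ be the first unprocessed coordinate. Its own term is $-d\alpha-\alpha\xi'_j(j-1)/N'$. When it is due, (P) and (14) give $g_j=-d\alpha-P=-\kappa q$. When it is not due, it is first in its block and $\psi'=0$. Then $|g_j|\le\kappa q-\zeta$.
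- A later coordinate has no processed neighbour, so $|g_j|\le P+\zeta$.
- A processed coordinate has own term in $[0,\alpha(1-d)]\subset[0,P]$, by (21). By (P), $|g_j|\le P+\zeta$.

*Any other existing group $W$, with value $v$.* For $i\ge2$, the own term lies in $[0,(1-2d)v]$. For $i=1$ it equals

$$
(q+\rho d_W)v-d_Wh(W^-),
$$

which lies in $[0,qv]$ by (19).

If $v<1$, then $v\le\omega$. If $v=1$, then $W$ follows $U$ in the current queue and $h(W^-)=1$. The last display is then at most $q-(1-\rho)\alpha d$. So every own term is non-negative and below $q$ by a fixed amount.

Further terms arise only in four situations.

- If $W$ is a child of $U$, its parent term lies in $[-P-\zeta,0]$.
- If $W=V^-$, its last coordinate has a successor term in $[-d\alpha,0]$. If $W$ is also a child of $U$, the parent term there is at least $-\bar P_{N'}\ge-P+d\alpha$. The two together lie in $[-P,0]$.
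- If $W=U^-$, then $v=\rho$ and the successor term lies in $[0,d]$. So $0\le g_i\le\rho+d\le1-2d$.
- If $W$ is the parent of $U$, then $v=\rho^j/\alpha<1$ for some integer $j\ge0$. By (17), $v\le1-5d$. By (C), the child term is at most $2d$ in absolute value. So $-3d\le g_i\le1-3d$, even if $W=V^-$.

*A group $W$ not yet created.* The own term vanishes, except that it lies in $[-d,0]$ at the first coordinate. The only other possible term is the parent term, when the parent is $U$ or $V$.

- If the parent is $V$, this term lies in $[0,\kappa(P+\zeta)]$, by (P) with the sign reversed.
- If the parent is $U$, it lies in $[-P-\zeta,0]$. The own term is then non-zero only if $W^-=V$ and $V$ is complete. By that time the sweep has covered long block $1+L$, so the parent term at the first coordinate is zero.

In summary, the coordinate that is due has correlation $q$ in $U$ or $-\kappa q$ in $V$. These values produce exactly the scheduled changes $-\nu q$ and $\alpha$. By (15), every other correlation is smaller in absolute value by a positive amount independent of $T$. Restoring the omitted errors, the margin persists for large $T$, and $\varepsilon_t=O(\iota)$.

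**Step 7: counting.** Let $\theta_0>0$ solve

$$
\rho^{\theta_0}+\alpha^{\theta_0}/p=1 .
$$

As $\delta\to0$, one has $\theta_0\to0$ and $\theta_0\ln(1/\rho)\sim1/p\sim\nu\delta/2$. Also $\rho=1-\nu+\nu\delta+O(\delta^2)$. Hence $\theta_0/\theta\to1$.

A sweep leaves unchanged the sum, over existing groups, of $p^{-\text{depth}}\times(\text{value})^{\theta_0}$. This sum is initially at least one. At the start of period $u$, all values are at most $\omega^u$.

For large $C_*$, $N_j\ge p^{-j}N_0/2$, and $s=\ell N_0$. So at least $s\omega^{-u\theta_0}/(2\ell)$ entries are non-zero at the start of period $u$. Throughout that period, all non-zero entries are at least $\rho\alpha\omega^u$.

Multiply the sequence by $H=\omega^{1-T}/2$. Points 2 and 3 follow. For the bound on $m_0$, note that each non-initial coordinate takes a step to create.

Finally, $K_0,m_0\le e^{C'T}N_*$, and

$$
\sum_t\varepsilon_t^2=O(m_0H^2\iota^2)\le e^{C'T}/N_*,
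$$

with $C'$ independent of $C_*$. Taking $C_*>C'$ gives point 1. $\square$

### 3.3. Proof of theorems

**Proof of Theorem 1.** Use Section 3.1 with $\epsilon/40$ in place of $\epsilon$. The hypothesis on $b$ remains true when $r$ is decreased, so take $r=(1+\epsilon)\theta$.

Let $b^\circ$ minimize $|\mu_0-\mu_{b'}|_n^2+\lambda^2\|b'\|_0$ over $b'$. The minimum is at most $\lambda^2S$. Optimality under a change of one coefficient gives

$$
\max_k|\langle\mu_0-\mu_{b^\circ},X^{(k)}\rangle_n|\le\lambda .
$$

Both $b$ and $b^\circ$ have at most $S$ non-zero entries, so Condition 1 gives $\|b-b^\circ\|^2\le8\lambda^2S$. By subadditivity and Hölder's inequality,

$$
\Phi(b^\circ)\le\Phi(b)+(2S)^{1-r/2}\|b-b^\circ\|^r\le5\lambda^rS .
$$

Take $h_t=b^\circ-\hat b^t$ and $Q=2\lambda/\delta$. Then $\|w\|_\infty\le\delta Q$. Let $m_*$ be the integer part of the bound on $\bar t$ in Lemma 2, so that $m_*\lesssim S/(\epsilon\nu\delta)$.

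Let $\mathcal J$ consist of the supports of $b$ and $b^\circ$ and the indices $k_0,\dots,k_{m_*}$. Its size is at most $2S+m_*+1\le M$. The first $m_*+1$ steps of the PGA are also steps of (4) restricted to $\mathcal J$, with the same $q_t$. The restricted Gram matrix is within $\delta$ of the identity.

Lemma 2 therefore gives $\hat m=\bar t\le m_*$ and

$$
\|\hat b^{\hat m}-b^\circ\|^2\le64Q^{2-r}\Phi(b^\circ)\lesssim\delta^{-2}\lambda^2S .
$$

The triangle inequality and Condition 1 complete the proof. $\square$

**Proof of Theorem 2.** Apply Lemma 3 with $T=\lfloor a\ln K\rfloor$, where $a>0$ is a small constant. Let $\Gamma=\Gamma_0\oplus I_{K-K_0}$ and $v=(h_0^*,0)$. Point 1 holds for small $a$.

Put $h_t=(\beta-\hat b^t)/\lambda$. It follows (4) with matrix $\Gamma_n$ and $w\sim N(0,\Gamma_n/\ln K)$. All bounds below hold with probability tending to one.

Since $g_t^T\Gamma_n^{-1}g_t$ decreases, $\sup_t\|h_t\|\lesssim\|h_0\|+\|w\|\lesssim\sqrt K$. Hence

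$$
\sup_t\|g_t-\Gamma h_t-w\|\lesssim K^{-3/2}. \tag{22}
$$

*The first block follows the schedule.* Write $\|x\|_{\Gamma_0}^2=x^T\Gamma_0x$. If $y=(\Gamma_0x)_k$, then

$$
\|x-\nu(y+\varepsilon)e_k\|_{\Gamma_0}^2
=\|x\|_{\Gamma_0}^2-2\nu y(y+\varepsilon)+\nu^2(y+\varepsilon)^2
\le\|x\|_{\Gamma_0}^2+\varepsilon^2 . \tag{23}
$$

Let $w^0$ consist of the first $K_0$ entries of $w$. With the deterministic indices $k_j$ of Lemma 3, define

$$
G_0=0,\qquad G_{j+1}=G_j-\nu(\Gamma_0G_j+w^0)_{k_j}e_{k_j}.
$$

By (23) with $\varepsilon=0$, the vector $G_j+\Gamma_0^{-1}w^0$ is obtained from $\Gamma_0^{-1}w^0$ by deterministic linear contractions for $\|\cdot\|_{\Gamma_0}$. So all entries of $G_j$ and $\Gamma_0G_j+w^0$ are centred Gaussian with variance $O(1/\ln K)$. There are $O(K^{2Ca})$ such entries. If $a$ is small enough, a union bound shows that all are at most $\eta/4$ in absolute value.

Suppose that the PGA has made $j<m_0$ steps in the first block, with indices $k_0,\dots,k_{j-1}$. The first block of $h_t$ then equals $h_j^*+G_j+D_j$, where by (22) and (23)

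$$
\|D_j\|^2\lesssim K^{-2}+\sum_t\varepsilon_t^2+m_0K^{-3}=o(1).
$$

Thus the first blocks of $h_t$ and $g_t$ are within $\eta/3$ of $h_j^*$ and $g_j^*$ in every entry. By point 2 of Lemma 3, the next selection in this block must be $k_j$.

By induction and point 3 of Lemma 3,

$$
\|h_t\|^2\ge\tfrac14csH^{\theta_0} \tag{24}
$$

as long as fewer than $m_0$ steps have been made in the first block.

*Completing the schedule forces overfitting.* Suppose that the $m_0$th step in the first block is made. Just before it, $q_t\le1/2+\eta/3$. By (22), $|h_{t,k}+w_k|\le2/3$ for every $k>K_0$.

A later selection of such a $k$ replaces $h_{t,k}+w_k$ by

$$
(1-\nu)(h_{t,k}+w_k)+\nu\,O(K^{-3/2}).
$$

So the bound $2/3$ holds at all later times. Every $k>K_0$ with $|w_k|\ge1$ then has $|h_{t,k}|\ge1/3$.

Write $w=\Gamma_n^{1/2}\xi/\sqrt{\ln K}$ with $\xi$ standard normal. Since $\|\Gamma_n^{1/2}-\Gamma^{1/2}\|\lesssim K^{-2}$, one has $w_k=\xi_k/\sqrt{\ln K}+o(1)$ uniformly in $k>K_0$. The independent events $|\xi_k|\ge1.1\sqrt{\ln K}$ each have probability $K^{-0.605+o(1)}$. Hence at least $K^{1/3}$ of these coordinates have $|w_k|\ge1$.

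From that step on, $\|h_t\|^2\ge K^{1/3}/9$. Since $sH\le K^{1/4}$, (24) holds for all $t$. Because $\theta_0>(1-\epsilon)\theta$ and $H\to\infty$, this gives (3). $\square$

### 3.4. Proof of corollaries

**Proof of Corollary 1.** Condition 2 implies Condition 1 with $M=\lfloor\delta/(2\lambda_n)\rfloor$.

Let $b_k=\beta_k1\{|\beta_k|>\lambda\}$ and $N=\lceil R\lambda^{-r}\rceil$. Order the entries of $\beta-b$ by size and cut them into blocks of length $N$. For large $n$ one has $N\le M$, so RIP gives

$$
|\mu_\beta-\mu_b|_n\le\sqrt2\big(\|\beta-b\|+N^{-1/2}\|\beta-b\|_1\big)\le(8R\lambda^{2-r})^{1/2}.
$$

The same bound holds in the population norm.

Theorem 1 applies with $S=9R\lambda^{-r}$. Its requirement on $M$ holds for large $n$, by the choice of $A$. The vector $\hat b^{\hat m}-b$ has at most $M$ non-zero entries and squared norm $O(\lambda_n^{2-r})$. The RIP of $\Gamma$ and the triangle inequality give the result. $\square$

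**Proof of Corollary 2.** Decrease $\delta$ if necessary and take $\Gamma$ and $\beta=\lambda v$ from Theorem 2. The sample covariance matrix of Gaussian regressors is within $O_p(\sqrt{K/n})=o_p(K^{-2})$ of $\Gamma$.

Standardization multiplies regressors and coefficients by factors $1+o_p(K^{-2})$. So Theorem 2 applies conditionally on the design, with probability tending to one. The population loss is at least a constant times the squared coefficient error, and $H$ is at least a power of $n$. $\square$

**Proof of Corollary 3.** For $m\le s$ the bound holds because the residual norm decreases. For $m>s$, use Lemma 2 with $w=0$ and $Q^r=8\Phi(\beta)/(\epsilon\nu\delta m)$. Restrict to the support of $\beta$ and the first $m+1$ selections, as in the proof of Theorem 1. Then $\bar t\le m$. By monotonicity of the residual norm and Hölder's inequality,

$$
|Y-F_m|_n^2\lesssim\Phi(\beta)^{2/r}m^{1-2/r}\lesssim|Y|_n^2(s/m)^{2/r-1}.
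$$

Hence $a^*\ge2/r-1$ with $r=(1+40\epsilon)\theta$.

Conversely, take $\Gamma_n=\Gamma_0$ and $\beta=h_0^*$ from Lemma 3. By (23), the noiseless PGA follows the schedule with error $o(1)$. At $m=\lfloor csH^{\theta_0}\rfloor\le m_0$,

$$
\frac{|Y-F_m|_n^2}{|Y|_n^2}\gtrsim H^{\theta_0-2}\asymp\Big(\frac{s}{s+m}\Big)^{2/\theta_0-1}.
$$

Since $H\to\infty$, this gives $a^*\le2/\theta_0-1$. Let $\delta\to0$ and then $\epsilon\to0$. $\square$
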